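\documentclass[reqno, 11pt]{amsproc}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Periodic, dense and trapped trajectories]{Periodic, dense and trapped
trajectories in isosceles and right triangular billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We show that for all but countably many $\alpha\in(0,\pi/2)$ the isosceles
triangle with base angle $\alpha$, and the right triangle with acute angle
$\alpha$, carry a non-periodic billiard trajectory which is not dense. This
proves a conjecture of Slipantschuk, Bandtlow and Just. The countable
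exception cannot be removed: if $\cos(2\alpha)$ is rational, as it is for the
triangle with sides $3,4,5$, then every trajectory is periodic or dense. On an
open dense set of angles, rationality of $\cos(2\alpha)$ is the exact
criterion.
\end{abstract}

\section{Introduction and results}\label{sec1}

A billiard in a polygon whose angles are rational multiples of $\pi$ unfolds
to a linear flow on a compact surface, and is well understood for that reason
\cite{MaTa}. For other polygons the surface has infinite area, and even basic
questions are difficult \cite{Gutk}. Recent preprints announce the existence
of a periodic orbit in every polygon \cite{Forn} and the ergodicity of every
irrational triangle \cite{OpenAI}. Neither result describes all trajectories
of a given table, and neither is used below.

Such a description was proposed by Zemlyakov, see \cite{Galp}. We say that a
table \emph{obeys the dichotomy} if each of its infinite trajectories is either
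periodic or dense in the table. Galperin \cite{Galp} found convex polygons
violating the dichotomy, but his example for triangles was refuted by Tokarsky
\cite{Toka}. Slipantschuk, Bandtlow and Just \cite{SBJ} then gave a correct
construction. It applies to isosceles triangles whose base angle $\alpha$ lies
in an interval $(\alpha_*,3\pi/10)$, where $\pi/4<\alpha_*<2\pi/7$, provided
that $\cos(5\alpha)/\cos(3\alpha)$ is irrational. They conjectured that the
dichotomy fails for almost all isosceles triangles.

We prove this conjecture and show that the answer depends on the arithmetic of
the angle. For $\alpha\in(0,\pi/2)$ let $T_\alpha$ be the isosceles triangle
with base angle $\alpha$, and let $T'_\alpha$ be one half of it, the right
triangle with acute angle $\alpha$. Call $\alpha$ \emph{exceptional} if
$\alpha$ or $\pi/2-\alpha$ equals $\pi/k$ for an integer $k$.

\begin{theorem}\label{thrm1}
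There is an open dense set $U\subset(0,\pi/2)$, containing all non-exceptional
rational multiples of $\pi$, with the following property. If $\cos(2\alpha)$
is transcendental, or if $\alpha\in U$ and $\cos(2\alpha)$ is irrational, then
each of $T_\alpha$ and $T'_\alpha$ has a non-periodic trajectory which avoids
a neighbourhood of a vertex.
\end{theorem}

One might expect the same conclusion for every irrational multiple of $\pi$.
This is false.

\begin{theorem}\label{thrm2}
If $\alpha/\pi$ is irrational, then every trajectory in $T_\alpha$ or
$T'_\alpha$ which takes infinitely many directions is dense in the table. If
$\cos(2\alpha)$ is rational, then $T_\alpha$ and $T'_\alpha$ obey the
dichotomy.
\end{theorem}

\begin{corollary}\label{coro1}
\leavevmode
\begin{enumerate}
\item[(i)] The set of $\alpha\in(0,\pi/2)$ for which $T_\alpha$ obeys the
dichotomy is countable and dense. It contains no $\alpha$ with $\alpha/\pi$
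algebraic and irrational. Its intersection with $U$ is
$\{\alpha\in U:\cos(2\alpha)\in\Q\}$. The same holds for $T'_\alpha$.
\item[(ii)] Every right or isosceles triangle with integer sides obeys the
dichotomy.
\item[(iii)] A right triangle whose angles are rational multiples of $\pi$
obeys the dichotomy if and only if its smallest angle is $\pi/k$ for an
integer $k$.
\end{enumerate}
\end{corollary}

The billiard in $T'_\alpha$ describes two elastic point masses on a segment
with mass ratio $\tan^2(\alpha)$, see \cite{MaTa}. In these terms the
dichotomy holds for rational mass ratios and fails for transcendental ones.

The proofs take place on the chain of rhombi to which both triangles unfold.
Modulo its central symmetry this surface is planar, so that a generalised
diagonal from a vertex to itself encloses a disc, and parallel trajectories
cannot leave that disc. The task is to find a disc in which they are not all
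periodic. For transcendental $\cos(2\alpha)$ we show that otherwise an
infinite family of cylinders would have commensurable moduli, which Gauss's
lemma forbids. Near rational angles we find suitable discs by means of Apisa's
computation of orbit closures \cite{Apis}. For Theorem \ref{thrm2} we observe
that an orbit travelling far along the chain shadows every generalised
diagonal joining the two acute vertices of $T'_\alpha$, and we prove that
these diagonals are dense.

Several ingredients are known. The chain of rhombi and its perpendicular
periodic orbits were studied by Cipra, Hanson and Kolan \cite{CHK} and by
Troubetzkoy \cite{Trou}. Our test for periodicity is a form of the
Sah--Arnoux--Fathi invariant, compare \cite{KeSm}, and combining it with twists
in a cylinder is an idea from McMullen's work in genus two \cite{Mcmu}.
Lemma \ref{lem4} follows an argument used by Davis and Hooper \cite{DaHo} for
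another infinite surface.

Section \ref{sec2} sets up the unfolding. Sections \ref{subsec1} and
\ref{subsec2} contain the lemmas needed for Theorem \ref{thrm2}. The two cases
of Theorem \ref{thrm1} are Proposition \ref{prop1} in Section \ref{subsec3}
and Proposition \ref{prop2} in Section \ref{subsec4}. The results are
assembled in Section \ref{subsec5}.

Our results fall short of a complete classification. We expect that for every
non-exceptional $\alpha$ the dichotomy holds if and only if $\cos(2\alpha)$ is
rational. This remains open for the angles outside $U$ for which
$\cos(2\alpha)$ is an irrational algebraic number. They form a countable
nowhere dense set, which our proof does not describe explicitly. Among the
exceptional angles we do not treat the isosceles triangles with apex angle
$2\pi/k$, $k\geq5$ odd.

\section{Notation and unfolding}\label{sec2}

Put $\zeta=e^{2i\alpha}$. For $k\in\Z$ let $\Delta_k\subset\mathbb{C}$ be the
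triangle with corners $0,\zeta^k,\zeta^{k+1}$, and let $e_k=[0,\zeta^k]$. We
call $[\zeta^k,\zeta^{k+1}]$ the \emph{outer side} of $\Delta_k$. Take disjoint
copies of these triangles, glue $\Delta_{k-1}$ to $\Delta_k$ along $e_k$, and
\emph{fold} each outer side, that is, glue it to itself by the half-turn about
its midpoint. The result is a flat surface $Q=Q_\alpha$. The midpoints become
cone points of angle $\pi$, called \emph{poles}. The origin becomes a point
$V_1$, and all the points $\zeta^k$ become one point $V_2$. Each folded
triangle consists of two copies of $T'_\alpha$ glued along both legs. Hence
replacing $\alpha$ by $\pi/2-\alpha$ only interchanges $V_1$ and $V_2$.

Let $S$ be the double cover of $Q$ branched at the poles. It consists of two
chains of triangles, $(\Delta_k)$ and $(-\Delta_k)$, with the outer sides of
$\Delta_k$ and $-\Delta_k$ glued by a translation. Thus $S$ is a translation
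surface. The points over $V_j$ are the \emph{vertices of type $j$}; the points
over the poles are regular. Multiplication by $-1$ gives the covering
involution $\iota$. Multiplication by $\zeta$ gives an isometry $R$ of $S$ and
of $Q$, which shifts the index $k$.

A \emph{leaf} is a forward infinite straight line in $S$ which meets no
vertex, or its image in $Q$. It is \emph{bounded} if it meets only finitely
many triangles. Folding each $\Delta_k$ along its axis onto the left half of
$T_\alpha$, and each $-\Delta_k$ onto the right half, defines a map
$\pr\colon S\to T_\alpha$ with $\pr\circ R=\pr$. The infinite trajectories in
$T_\alpha$ are the images of the leaves. Folding once more, those in
$T'_\alpha$ are the images of the leaves which miss the poles. A bounded leaf
gives a trajectory with finitely many directions, and this trajectory is
periodic if and only if the leaf is closed.

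We call $\alpha$ \emph{trapping} if there is a bounded non-closed leaf at
positive distance from $V_1$ or from $V_2$. A non-closed leaf meets at most one
pole, and we may discard an initial piece of it. Hence the conclusion of
Theorem \ref{thrm1} holds for every trapping angle.

A \emph{saddle connection} is a segment in $S$ joining two vertices, with no
vertex in its interior; it is the lift of a generalised diagonal. Its
\emph{holonomy} is the vector it represents in the plane. When a path crosses
an outer side, the developed origin moves by $\pm\zeta^k(1+\zeta)$. Therefore
the holonomy has the form $Z(\zeta)$, where $Z$ is a Laurent polynomial with
integer coefficients, and
\begin{equation}\label{eq1}
Z(-1)=\pm1\quad\text{if the endpoints have different types.}
\end{equation}
A \emph{cylinder} is a maximal open annulus of parallel closed leaves. If it
has circumference $c$ and height $h$, its \emph{modulus} is $\mu=h/c$.

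We shall use the standard decomposition of a linear flow on a compact
translation surface, see \cite[Section 1]{MaTa}. The saddle connections in the
direction of the flow cut the surface into finitely many cylinders and minimal
components. In a minimal component every leaf is dense, and so are the lines
running into a vertex. This applies to bounded leaves of $S$, since the union
of the $\pm\Delta_k$ with $-M\leq k<M$ becomes a compact translation surface
when its free sides are glued in parallel pairs.

The corresponding part of $Q$ is a closed topological disc, bounded by $e_{-M}$
and $e_M$, with $V_1$ and $V_2$ on its boundary. Consequently the image in $Q$
of a saddle connection is of one of three kinds:
\begin{itemize}
\item a simple arc from $V_1$ to $V_2$, which separates $e_{-M}$ from $e_M$
for all large $M$;
\item a segment from a vertex to a pole, traversed twice;
\item a simple closed curve through one vertex, called a \emph{loop}. It
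bounds a compact disc, \emph{the disc of the loop}, which does not contain the
other vertex.
\end{itemize}
Likewise a closed leaf which misses the poles bounds a disc in $Q$. By the
Gauss--Bonnet theorem this disc contains exactly two poles, so its preimage in
$S$ is an annulus of closed leaves. It follows that every cylinder of $S$ is
invariant under $\iota$, which interchanges its two boundary components. We
use the same name for a cylinder and for its image in $Q$.

\section{Proof of results}\label{sec3}

We first determine the dense trajectories in the irrational case, and then
turn to the construction of trapped ones.

\subsection{Generalised diagonals}\label{subsec1}

Call a saddle connection \emph{mixed} if its endpoints have different types.

\begin{lemma}\label{lem2}
If $\alpha/\pi$ is irrational, the union of the mixed saddle connections is
dense in $S$.
\end{lemma}

\begin{proof}
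Suppose not. Then there is a point $p$ such that the closed disc of some
radius $r$ about $p$ lies in the interior of one triangle and meets no mixed
saddle connection. Join $p$ to a corner of each type of this triangle. By
decreasing $r$ we may assume that each of these two segments is at distance
more than $r$ from the vertices of the other type.

For a direction $\theta$ let $I_\theta$ be the open segment of length $2r$
centred at $p$ and perpendicular to $\theta$. Move $I_\theta$ forwards and
backwards in the direction $\theta$ until it first meets a vertex. We define a
compact set $K_\theta$, and show that all vertices in it have the same type.

Case A: Both motions stop. Let $K_\theta$ be the closed immersed rectangle
swept out. There are vertices $v^+$ and $v^-$ in the relative interiors of its
front and rear sides. The segment from $v^-$ to any vertex on the front half of
the rectangle is a saddle connection crossing $I_\theta$, so it is not mixed.
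The same is true of the segment from $v^+$ to any vertex on the rear half.
Hence all the vertices have the same type.

Case B: One of the motions does not stop. The moving segment cannot cross an
edge $\pm e_k$ whose width transverse to $\theta$ is less than $2r$. As
$\alpha/\pi$ is irrational, there are such edges with $k$ arbitrarily large of
either sign. So the segment stays in finitely many triangles, and by the
decomposition recalled above it lies in a cylinder. Let $K_\theta$ be the
closure of this cylinder. Any vertex on its lower boundary can be joined to any
vertex on its upper boundary by a saddle connection crossing $I_\theta$: in the
universal cover of the cylinder choose the first vertex far behind $p$, and the
second at a suitable distance ahead of $p$. Again all the vertices have the
same type.

Denote the common type by $\tau(\theta)$. The set $K_\theta$ is at positive
distance from the vertices of the other type. Let $\theta'\neq\theta$ tend to
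$\theta$. In Case A, the segment $I_{\theta'}$ stops no later than it would
reach $v^+$. In Case B, it drifts towards the boundary of the cylinder, and
stops at most one circumference after its leading end has reached this
boundary. In both cases it stops at a vertex whose distance from $K_\theta$
tends to zero. Thus $\tau$ is locally constant on the circle of directions, and
hence constant. But by the choice of $r$ it takes both values on the directions
of the two segments from $p$ to the corners. This is a contradiction.
\end{proof}

\subsection{Unbounded and bounded leaves}\label{subsec2}

\begin{lemma}\label{lem3}
If $\alpha/\pi$ is irrational and $L$ is an unbounded leaf, then $\pr(L)$ is
dense in $T_\alpha$.
\end{lemma}

\begin{proof}
Let $w$ be the velocity of $L$ in $S$. Assume that $L$ reaches triangles with
arbitrarily large positive index; the other case is symmetric. Let $\delta$ be
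a mixed saddle connection, oriented from type 1 to type 2, with holonomy $Z$.

For large $k$ the image of $R^k\delta$ in $Q$ separates the starting point of
$L$ from the triangles of large index. So $L$ crosses this arc from the former
side to the latter, at a time which tends to infinity with $k$. In $S$ this is
a crossing of $R^k\delta$ or of $\iota R^k\delta$, whose holonomies are
$\zeta^kZ$ and $-\zeta^kZ$. The determinant of the holonomy of the crossed
segment with $w$ has a sign $\sigma$ which does not depend on $k$, since $R$
preserves the orientation.

Choose $k_j\to\infty$ such that the direction of $\zeta^{k_j}Z$ tends to that
of $w$ and $\det(\zeta^{k_j}Z,w)$ has sign $\sigma$. Then the crossed segment
is $R^{k_j}\delta$. Thus the leaves $R^{-k_j}L$ cross $\delta$ at angles
tending to zero. A sufficiently thin open rectangle with midline $\delta$
contains no vertex, so these leaves accumulate on all of $\delta$. Since
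$\pr\circ R=\pr$, the closure of $\pr(L)$ contains $\pr(\delta)$. The assertion
now follows from Lemma \ref{lem2}.
\end{proof}

\begin{lemma}\label{lem4}
If $\cos(2\alpha)$ is rational, every bounded leaf is closed.
\end{lemma}

\begin{proof}
Let $L$ be bounded and not closed. Regard it as a leaf of a compact surface as
in Section \ref{sec2}, with $M$ so large that $L$ misses the outermost
triangles. Its closure is a minimal component which is not the whole surface.
The boundary of this component contains a saddle connection of $S$ parallel to
$L$. Its holonomy $Z$ lies in $\Q(\zeta)=\Q+\Q\zeta$.

In each triangle the function $y(z)=\operatorname{Im}(\bar Zz)$ is constant
along $L$. When $L$ crosses an outer side, $y$ changes by
$\pm y(\zeta^k+\zeta^{k+1})\in\Q\sin(2\alpha)$. Only finitely many $k$ occur,
so these changes generate a discrete group. As $y$ is bounded, it takes only
finitely many values on $L$. Hence $L$ consists of finitely many segments and
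is closed, a contradiction.
\end{proof}

\subsection{Moduli of cylinders}\label{subsec3}

In this section $\cos(2\alpha)$ is transcendental, and hence so are $\zeta$ and
$t=\tan(\alpha)$. We rotate the plane by a right angle, so that $e_0$ is
vertical, and use coordinates $(X,Y)$. The coordinates of all holonomies lie in
the field $F=\Q(t)$. Let $\partial=d/dt$, a derivation of $F$ with kernel $\Q$.

\begin{lemma}\label{lem5}
Suppose that $\alpha$ is not trapping. Then the disc $D$ of a horizontal loop
is a finite union of horizontal cylinders and saddle connections, and the
moduli of these cylinders have rational ratios.
\end{lemma}

\begin{proof}
The horizontal leaves in $D$ are bounded and stay away from one vertex. So they
are closed, which gives the first assertion. For a cylinder $C$ of modulus
$\mu$ put $\nu(C)=\partial\mu/\mu$. It suffices to show that $\nu$ is constant
on the cylinders of $D$. We use induction on the number of poles in $D$.

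Let $C\subset D$ be the cylinder adjacent to the boundary of $D$, and let $\mu$
be its modulus. Every other loop $\eta$ in the boundary of $C$ bounds a disc
$D_\eta\subset D$ which does not contain $C$, and so has fewer poles than $D$.
These discs contain all the remaining cylinders of $D$. If there are none, we
are done. Otherwise fix $\eta$. By induction $\nu$ has a constant value $\nu_0$
on the cylinders of $D_\eta$, and we must show that $\nu(C)=\nu_0$.

The preimage of $D_\eta$ in $S$ is bounded by the two lifts of $\eta$. Gluing
them by a translation gives a compact translation surface $N$. In $S$ the two
lifts lie on opposite boundary components of $C$. Join them by a parallelogram
inside $C$, and let $\lambda_0\in F$ be the value of $dX/dY$ along its other
two sides. Twisting once around $C$ gives a second such parallelogram, with
$dX/dY=\lambda_0+1/\mu$.

Let $\lambda$ be either of these two values. The leaves with $dX/dY=\lambda$
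cannot leave the union of the preimage of $D_\eta$ and the parallelogram. They
are the leaves of $N$, with a passage through the parallelogram inserted at
each crossing of $\eta$. They stay away from one vertex, so they are all
closed. Thus $N$ decomposes into cylinders in this direction.

Write $x,y\in H^1(N,F)$ for the classes of $dX,dY$, let $\partial$ act on the
coefficients, and denote the cup product by $\langle\cdot,\cdot\rangle$. The
class $\omega=x-\lambda y$ is a linear combination of the integral classes dual
to the core curves of the cylinders just found. So is $\partial\omega$. As
these curves are disjoint,
\begin{equation}\label{eq2}
\langle\omega,\partial\omega\rangle=0 .
\end{equation}
In the same way $y=\sum_jh_j\chi_j$, where the $\chi_j$ are dual to the
horizontal cylinders of $N$, which have heights $h_j$ and circumferences
$c_j=\langle x,\chi_j\rangle$. Putting $A=\sum_jc_jh_j>0$ we obtain
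\begin{gather*}
\langle x,y\rangle=A,\qquad \langle y,\partial y\rangle=0,\\
\langle x,\partial y\rangle+\langle y,\partial x\rangle
=\sum_j(c_j\partial h_j-h_j\partial c_j)=A\nu_0 .
\end{gather*}
Since $\partial\omega=\partial x-\lambda\,\partial y-(\partial\lambda)y$,
equation (\ref{eq2}) becomes
\[
\langle x,\partial x\rangle=A(\nu_0\lambda+\partial\lambda).
\]
Subtracting the equations for the two values of $\lambda$ gives
$\nu_0/\mu-\partial\mu/\mu^2=0$, that is, $\nu(C)=\nu_0$.
\end{proof}

\begin{lemma}\label{lem6}
There is an infinite set of horizontal cylinders whose moduli tend to zero,
and any two of which lie in the disc of one horizontal loop.
\end{lemma}

\begin{proof}
We work in $Q$. The reflection in $e_0$ is an isometry, so a horizontal line
which meets the interior of $e_0$ twice is closed. Among the horizontal lines
leaving $e_0$ towards positive indices, those which reach $e_k$ before
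returning have measure at most $|\cos(2k\alpha)|$, and this is arbitrarily
small for suitable $k>0$. By Poincar\'e recurrence almost all the others return
to $e_0$. Hence the horizontal cylinders cover almost all of $e_0$, as observed
in \cite{CHK}. They meet it in disjoint open intervals, whose lengths are their
heights.

A horizontal saddle connection satisfies $Z(\zeta)+Z(\zeta^{-1})=0$. Since
$\zeta$ is transcendental, this is an identity of Laurent polynomials, and
(\ref{eq1}) shows that the saddle connection is not mixed. The boundary of a
cylinder in $Q$ is connected. So it contains only one of $V_1,V_2$, which we
call the vertex of the cylinder.

Suppose that there were only finitely many intervals. Consecutive ones would
share an endpoint, and so their cylinders would have the same vertex. But the
first interval would end at $V_1$ and the last at $V_2$. Therefore infinitely
many of the cylinders meeting $e_0$ have the same vertex $V$. Their heights are
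summable and their circumferences are bounded below, so their moduli tend to
zero.

Let $C$ be one of them. Some loop in its boundary has a disc $D$ containing
$C$. Indeed, otherwise the union of $\overline C$ with the discs of all these
loops would be a compact set with no boundary point except $V$, which is
impossible. The loop crosses $e_0$ at most once, and the other endpoint of
$e_0$ is outside $D$. So $D\cap e_0$ is a segment starting at $V$. It follows
that $D$ contains every cylinder which meets $e_0$ between $V$ and $C$.
\end{proof}

\begin{proposition}\label{prop1}
If $\cos(2\alpha)$ is transcendental, then $\alpha$ is trapping.
\end{proposition}

\begin{proof}
Suppose not. By Lemmas \ref{lem5} and \ref{lem6} there are horizontal cylinders
$C_1,C_2,\dots$ whose heights and circumferences satisfy
\begin{equation}\label{eq3}
h_jc_1=r_jh_1c_j,\qquad r_j\in\Q,\quad r_j>0,\quad r_j\to0 .
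\end{equation}
A saddle connection crossing $C_j$ shows that
$2h_j=\pm(Z(\zeta)+Z(\zeta^{-1}))$ belongs to $\Z[\zeta,\zeta^{-1}]$.

Let $b_k$ be the algebraic number of crossings of the core curve of $C_j$ with
the $k$-th outer side in $S$. Then $c_j=\pm i(1+\zeta)\sum_kb_k\zeta^k$. The
outer sides cut $S$, with its vertices removed, into two simply connected
pieces. So the crossing numbers identify the first homology group of this
surface with the group of finitely supported integer sequences of sum zero. The
core curve meets a saddle connection across $C_j$ exactly once, so its class is
not divisible. Hence the $b_k$ have no common factor, and $ic_j$ is a primitive
element of $\Z[\zeta,\zeta^{-1}]$.

As $\zeta$ is transcendental, we may apply Gauss's lemma to (\ref{eq3}). It
shows that $r_j$ is the content of $2h_j$ divided by the content of $2h_1$.
Thus $r_j$ is bounded away from zero, a contradiction.
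\end{proof}

\subsection{Angles near a rational angle}\label{subsec4}

We return to arbitrary $\alpha$. Here the trapped leaves will come from tori,
as they do in \cite{SBJ}.

\begin{lemma}\label{lem7}
Let $H\subset Q$ be a triangle with all corners at $V_2$, two of whose sides
are folded. Let $s$ be the third side, $m$ its midpoint, and $\Lambda$ the
$\Q$-span of the side vectors. Suppose that the lines leaving $H$ through $s$
in the direction of a vector $Z$ sweep out a parallelogram whose centre $m+Z$
is a pole, and whose closure contains no vertex other than its corners. If
$\alpha$ is not trapping, then $Z$ is parallel to a vector of $\Lambda$.
\end{lemma}

\begin{proof}
The parallelogram is symmetric about the pole. So every line leaving $H$ in
this direction returns to $s$, at the point symmetric with respect to $m$,
exactly as if $s$ were folded too. Folding all three sides of $H$ and passing
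to the double cover gives the torus whose periods are generated by the side
vectors. If $Z$ is not parallel to a period, the linear flow on this torus has
no closed leaf. The corresponding leaves of $Q$ remain in the union of $H$ and
the parallelogram, at positive distance from $V_1$.
\end{proof}

Let $\alpha_0=a\pi/(2n)$ with $\gcd(a,n)=1$, and put $b=n-a$. Then $\alpha_0$
is non-exceptional if and only if $a,b\geq3$. The quotient $Q_{\alpha_0}/R^n$
is a flat sphere with $n$ poles and two further cone points, of angles $a\pi$
and $b\pi$. Thus it belongs to the stratum $\mathcal{Q}(a-2,b-2,-1^n)$ of
quadratic differentials, which is connected. We use the following theorem of
Apisa \cite[Theorem 1.4 and Section 1.2]{Apis}: \emph{if $a,b\geq3$, the
$\mathrm{GL}^+(2,\R)$-orbit of this sphere is dense in the stratum.}

\begin{proposition}\label{prop2}
Let $\alpha_0$ be a non-exceptional rational multiple of $\pi$. Then $\alpha_0$
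is trapping, and it has a neighbourhood in which every $\alpha$ with
$\cos(2\alpha)\notin\Q$ is trapping.
\end{proposition}

\begin{proof}
By symmetry we may assume that $a<b$, so that $b\geq4$ and $n\geq7$.

\emph{Step 1: a model surface.} Take the cylinder $(\R/\Z)\times[0,1]$. Divide
its bottom circle into $a$ intervals, one of which has length $3/4$, and fold
each of them. Divide its top circle into $b-1$ intervals. One of them, $s$, is
centred at $m=(0,1)$. Its right neighbour $u$ is shorter than every bottom
interval. The length $\varepsilon$ of $s$ is less than a tenth of the length of
every other interval. Fold all top intervals except $s$. Along $s$ attach a
triangle $H$, and fold its other two sides. This gives a sphere with
$a+(b-2)+2=n$ poles and cone angles $a\pi$ at the bottom and $b\pi$ at the top.

Unroll the cylinder to the strip $\Sigma=\R\times[0,1]$, keeping the names
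$s,m,u,H$ for the copies at the point $(0,1)$. Let $P$ be the midpoint of $u$.
We claim that the following vectors satisfy the hypothesis of Lemma \ref{lem7}:
\begin{align}
&B-m+j(B-P),&&j=0,1,2,\label{eq4}\\
&2B_*-P'-m .\label{eq5}
\end{align}
Here $B$ is any bottom pole, $B_*$ is the midpoint of any bottom interval of
length $3/4$, and $P'$ is any top pole at distance at most $1/2$ from $m$.

Indeed, a line crossing a folded interval is continued by reflecting the strip
in its midpoint. In (\ref{eq4}) the line from $m$ passes alternately through
the intervals of $B$ and $P$ and ends at a pole. At each intermediate crossing
its distance from the midpoint is at most $\frac23|P-m|=(|u|+\varepsilon)/3$.
Adding the half-width $\varepsilon/2$ of the parallelogram gives less than
$|u|/2$. In (\ref{eq5}) the line crosses the interval of $B_*$ within $1/4$ of
its midpoint and ends at $P'$, and $1/4+\varepsilon/2<3/8$. This proves the
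claim. From now on we keep only the poles $B$ and $B_*$ in four consecutive
periods of the strip, so that finitely many parallelograms are involved.

\emph{Step 2: transfer to $Q_\alpha$.} By Apisa's theorem, a linear image of
$Q_{\alpha_0}/R^n$ is so close to the model that it is glued in the same
pattern from a polygonal cylinder and a triangle, and that the finitely many
parallelograms persist. Now $Q_{\alpha_0}$ is the cover of this sphere obtained
by unrolling the cylinder. So it is glued from a polygonal strip $\Sigma$ and
copies of $H$. Modulo $R^n$ the edges are finitely many saddle connections.
These edges, and the parallelograms, persist in $Q_\alpha$ for all $\alpha$ in
a neighbourhood of $\alpha_0$.

Fix such an $\alpha$ and suppose that it is not trapping. Develop $\Sigma$ into
the plane, using the original flat structure of $Q_\alpha$ and placing $m$ at
the origin. Then $R^n$ acts by a map $\phi(z)=\xi z+\mathrm{const}$, where
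$\xi=\pm\zeta^n$. We have $\xi=1$ if $\alpha=\alpha_0$. Shrinking the
neighbourhood, we have $\xi\notin\R$ otherwise. By Lemma \ref{lem7}, each of
the vectors (\ref{eq4}) and (\ref{eq5}) is parallel to a vector of $\Lambda$.

\emph{Step 3: the midpoints lie in one rational plane.} Denote the vectors
(\ref{eq4}) by $Z_0,Z_1,Z_2$. Write $Z_0=\rho\lambda_0$ and
$Z_2=\rho'\lambda_2$, with $\rho,\rho'\in\R$ and with $\lambda_0,\lambda_2$ a
basis of $\Lambda$. Since $2Z_1=Z_0+Z_2$ is also parallel to a vector of
$\Lambda$, the ratio $\rho'/\rho$ is rational. Hence $B$ and $B-P$, and
therefore $P$, lie in $W=\rho\Lambda$. A set of this form is determined by any
one of its non-zero elements. So $W$ does not depend on $B$.

Next apply (\ref{eq5}) with two different poles $B_*$. The pole $P'$ lies on
two non-parallel lines, each passing through a point $2B_*\in W$ and parallel
to a vector of $W$. Hence $P'\in W$.

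Choose $B$ such that $B,\phi B,\phi^2B,\phi^3B$ are among the poles kept, and
put $v=\phi B-B$. Then $v,\xi v,\xi^2v\in W$. If $\xi\notin\R$, the first two
of these vectors form a basis of $W$, so $\xi W=W$ and $W$ is a vector space
over the field $\Q(\xi)$. In either case $\phi W=W$. Thus the midpoints of all
boundary edges of $\Sigma$ lie in $W$. Consecutive vertices $z,z'$ on either
boundary of $\Sigma$ therefore satisfy
\begin{equation}\label{eq6}
z'\equiv-z \pmod W .
\end{equation}

\emph{Step 4: conclusion.} Every holonomy, and in particular every power of
$\zeta$, is an integer combination of differences of vertices of $\Sigma$ and
side vectors of the copies of $H$.

Let $\alpha=\alpha_0$. The endpoints of $s$ lie in $\Lambda$. If $z_0$ is a
bottom vertex, (\ref{eq6}) gives $\Q(\zeta)\subset W+\Lambda+\Q z_0$, a space
of dimension at most five. But $\zeta$ is a root of unity whose order is either
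$2n\geq14$ or an odd number $n\geq7$. So its degree is at least six. This
contradiction shows that $\alpha_0$ is trapping.

Let $\alpha\neq\alpha_0$. For every vertex $z$ of $\Sigma$ we have
$\phi z\equiv\xi z$, and by (\ref{eq6}) also $\phi z\equiv\pm z$, modulo $W$.
Thus $(\xi\mp1)z\in W$, and so $z\in W$. In particular the side $s$ gives a
non-zero vector of $W\cap\Lambda$, whence $\Lambda=W$. The side vectors of the
other copies of $H$ lie in the spaces $\xi^k\Lambda=W$. Hence
$1,\zeta,\zeta^2\in W$. So $\zeta$ is quadratic over $\Q$, and $\cos(2\alpha)$
is rational.
\end{proof}

\subsection{Proof of the theorems and the corollary}\label{subsec5}

Let $U$ be the union of the interiors of the neighbourhoods given by
Proposition \ref{prop2}. It is open and dense, and Theorem \ref{thrm1} follows
from Propositions \ref{prop1} and \ref{prop2}.

A trajectory with infinitely many directions comes from an unbounded leaf. So
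Lemma \ref{lem3} gives the first assertion of Theorem \ref{thrm2} for
$T_\alpha$, and by folding also for $T'_\alpha$. If $\cos(2\alpha)$ is rational
and $\alpha/\pi$ is not, the dichotomy follows from Lemmas \ref{lem3} and
\ref{lem4}. If both numbers are rational, then
$\alpha\in\{\pi/6,\pi/4,\pi/3\}$. In that case $T_\alpha$ and $T'_\alpha$
unfold to lattice surfaces, on which every direction is completely periodic or
uniquely ergodic \cite{Veec}, and the dichotomy holds again.

Part (i) of Corollary \ref{coro1} follows from the two theorems, since the
algebraic numbers are countable and the rational numbers are dense. If
$\alpha/\pi$ is algebraic and irrational, then $\zeta=(-1)^{2\alpha/\pi}$ is
transcendental by the Gelfond--Schneider theorem, and hence so is
$\cos(2\alpha)$. For part (ii), note that $\cos(\alpha)$ is rational when the
sides are integers. For part (iii), the right triangles with smallest angle
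$\pi/k$ unfold to lattice surfaces \cite{Veec,KeSm}, so they obey the
dichotomy. For all other rational right triangles $\alpha$ is non-exceptional,
and therefore trapping by Proposition \ref{prop2}. \qed

\end{document}
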